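\documentclass[reqno, oneside, 12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{enumerate,amssymb,amsmath,amsthm,mathtools,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

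\begin{document}

\title[Congruence relations for $r$-colored partitions: a short proof]{A short proof of Dicks's congruence relations for $r$-colored partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\geq5$ be prime and let $p_r(n)$ count the $r$-colored partitions of $n$. Assuming that certain modular Galois representations have large image, Dicks proved congruences $p_r(\ell Q^3n+\beta_0)\equiv c\cdot p_r(\ell Qn+\beta_1)\pmod\ell$ for a positive density set of primes $Q$. We give a short proof of his theorem which treats every $c\in\F_\ell$ in the same way, including the case that he excluded. The central step is to find a Galois element with a prescribed trace in several representations at once. In place of Dickson's classification and the comparison of representations up to twist, we use the fact that $\tr(u^tx)$ is an affine function of $t$ when $u$ is a unipotent $2\times2$ matrix.
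\end{abstract}

\maketitle

\section{Introduction}

A \emph{partition} of $n$ is a way of writing $n$ as an unordered sum of positive integers. If each part may be given any one of $r$ colors, then the number $p_r(n)$ of partitions of $n$ is determined by
\[
\sum_{n=0}^\infty p_r(n)q^n=\prod_{n=1}^\infty(1-q^n)^{-r}.
\]
We write $p(n):=p_1(n)$, and we set $p_r(x):=0$ unless $x$ is a non-negative integer.

Ramanujan \cite{Ram1,Ram2} showed that $p\leg{\ell n+1}{24}$ is always divisible by $\ell$ when $\ell=5$, $7$ or $11$. For an arbitrary prime $\ell\geq5$, Ono \cite{Ono} obtained congruences $p(\ell Q^4n+\beta)\equiv0\pmod\ell$ for infinitely many primes $Q$. Much earlier, Atkin \cite{Atkin} had found examples for $\ell\leq31$ with $Q^3$ in place of $Q^4$. Ahlgren, Allen, and Tang \cite{AAT} used Galois representations to prove that congruences of Atkin's kind exist for all $\ell\geq5$.

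Dicks \cite{Dicks} extended their work to $p_r(n)$, and to relations between two of its values. His hypothesis is that $r$ and $\ell$ are \emph{compatible}, which means that the mod $\ell$ Galois representations attached to certain newforms have large image (see Definition~\ref{def:compatible}). Let $\chi^{(r)}$ be $\leg{-4}{\bullet}$ if $3\mid r$ and $\leg{12}{\bullet}$ otherwise.

\begin{theorem}[{\cite[Thm.~1.2]{Dicks}}]\label{thm:dicks}
Let $\ell\geq5$ be prime, let $r<\ell-4$ be an odd positive integer compatible with $\ell$, and let $\alpha\not\equiv-2\pmod\ell$ be an integer. Then for all $Q$ in a positive density set of primes we have $Q\equiv1\pmod\ell$ and
\[
p_r\leg{\ell Q^2n+r}{24}\equiv(\alpha-1)\chi^{(r)}(Q)\,p_r\leg{\ell n+r}{24}\pmod\ell
\]
whenever $\leg nQ=\chi^{(r)}(Q)\leg{12}Q\leg{-1}Q^{\frac{\ell-r-2}2}$.
\end{theorem}

Density always means natural density. The case $\alpha=1$ is \cite[Thm.~1.1]{Dicks}, which gives congruences $p_r(\ell Q^3n+\beta)\equiv0\pmod\ell$. Our purpose is to give a short proof of the following slightly stronger statement.

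\begin{theorem}\label{thm:main}
Let $\ell\geq5$ be prime, let $r<\ell-4$ be an odd positive integer compatible with $\ell$, and let $\alpha$ be any integer. Then for all $Q$ in a positive density set of primes we have $Q\equiv1\pmod{24\ell}$ and
\[
p_r\leg{\ell Q^2n+r}{24}\equiv(\alpha-1)\,p_r\leg{\ell n+r}{24}\pmod\ell\qquad\text{if }\leg nQ=1.
\]
\end{theorem}

This implies Theorem~\ref{thm:dicks}, because $\chi^{(r)}(Q)=\leg{12}Q=\leg{-1}Q=1$ when $Q\equiv1\pmod{24}$.

\begin{remark}
In \cite{Dicks}, the case $\alpha\equiv2$ needs a separate argument, and the case $\alpha\equiv-2$ is obtained only if there are no congruences between the relevant newforms. Our proof makes no distinction between values of $\alpha$.
\end{remark}

\begin{remark}
By \cite[Prop.~4.1]{Dicks}, compatibility holds if $\ell>5r+19$ and $2^{r+2}\not\equiv2^{\pm1}\pmod\ell$. We neither use nor reprove this criterion. The same applies to \cite[Thm.~1.3]{Dicks}, which is a separate result about primes $Q\equiv-2\pmod\ell$.
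\end{remark}

We keep the strategy of \cite{AAT} and \cite{Dicks}, which is to make a Hecke operator act modulo $\ell$ as the scalar $\alpha$ on a form of half-integral weight. The difficulty is to find a single Galois element whose trace is $\alpha$ in each of several mod $\ell$ representations, which need not be independent. For this Dicks quotes \cite[Prop.~3.8]{AAT}. The proof of that result identifies the images using Dickson's classification of the finite subgroups of $\operatorname{PGL}_2(\Fbar)$, and invokes the simplicity of $\PSL_2$ over finite fields. It then shows that projective representations which cut out the same field differ by a field automorphism, establishes the linear disjointness of the remaining fields, and determines the possible twisting characters from their ramification. The method was developed further in \cite{AAD} and \cite{Dicks2}. The argument in \cite[Prop.~3.5]{Dicks2} avoids determining the characters, but it retains the other steps and controls each trace only up to sign.

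We replace all of this with the elementary argument of Section~\ref{sec:groups}. If two unipotent $2\times2$ matrices $u$ and $v$ over $\Fbar$ do not commute, and if $uv$ has order divisible by $\ell$, then necessarily $\tr(u^tv)=2-4t$ for all $t$. These conditions involve only orders and commutation. So if they hold in one representation, then they hold in every representation with the same projective kernel, and we never need to know how two such representations are related. We do not need to identify the images either. We need only the simplicity of certain subquotients, and this follows in a few lines from the same trace identity.

The remaining steps are also shorter. An explicit formula replaces the filtration argument of \cite[\S3]{Dicks}, and an $\ell$-adic limit replaces the diagonalization by Hensel's lemma in \cite[\S5]{Dicks}. The deep results which we quote are Yang's form of the Shimura correspondence, the existence of Deligne's representations, and the Chebotarev density theorem. The original proof uses all three.

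Section~\ref{sec:background} states the results that we quote. In Section~\ref{sec:form} we construct the modular form which carries the values of $p_r(n)$. Section~\ref{sec:groups} contains the group theory. We apply it to Hecke operators in Section~\ref{sec:technical}, and we deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

From now on $\ell\geq5$ is prime, $r<\ell-4$ is an odd positive integer, and
\[
\lambda:=\frac{\ell-r-2}2\geq2.
\]
Let $q:=e^{2\pi iz}$. The function $\eta(z):=q^{1/24}\prod_{n\geq1}(1-q^n)$ has no zeros on the upper half-plane, and it has weight $\frac12$ on $\SL_2(\Z)$ with a multiplier $\nu_\eta$ satisfying $\nu_\eta^{24}=1$. We have $\eta(-1/z)^2=-iz\,\eta(z)^2$. The quotient $\eta(z)^\ell/\eta(\ell z)$ has weight $\frac{\ell-1}2$ and quadratic character on $\Gamma_0(\ell)$ (see \cite[Thm.~1.64]{Web}).

Let $V$ be the complex vector space of cusp forms of weight $\lambda+\frac12$ and multiplier $\nu_\eta^{-r\ell}$ on $\SL_2(\Z)$. If $0<s<24$ and $s\equiv-r\ell\pmod{24}$, then $V=\eta^sM_{\lambda+(1-s)/2}(\SL_2(\Z))$. In particular, $V$ has a basis of forms with integer coefficients. For each prime $Q\geq5$, the Hecke operator $T_{Q^2}$ on $V$ sends $\sum a(n)q^{n/24}$ to
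\begin{equation}\label{eq:hecke}
\sum\left(a(Q^2n)+\leg{-1}Q^{\lambda}\leg{12n}QQ^{\lambda-1}a(n)+Q^{2\lambda-1}a\leg n{Q^2}\right)q^{\frac n{24}}
\end{equation}
(see \cite[Prop.~11]{Yang} or \cite[\S3]{AAD}). Define
\[
W:=\begin{cases}
S^{\operatorname{new}}_{2\lambda}\left(2,\leg8{r\ell}\right)&\text{if }3\mid r,\\[4pt]
S^{\operatorname{new}}_{2\lambda}\left(6,-\leg8{r\ell},-\leg{12}{r\ell}\right)&\text{if }3\nmid r.
\end{cases}
\]
This is the part of the new subspace on $\Gamma_0(2)$ or $\Gamma_0(6)$ with the indicated Atkin--Lehner eigenvalues at $2$, or at $2$ and $3$.

\begin{theorem}[{Yang \cite[Thms.~1, 2]{Yang}}]\label{thm:yang}
Let $g_i=\sum a_i(n)q^n$, for $1\leq i\leq d$, be the newforms in $W$. Then $V$ has a basis $h_1,\dots,h_d$ such that
\[
h_i\big|T_{Q^2}=\chi^{(r)}(Q)\,a_i(Q)\,h_i\qquad\text{for all primes }Q\geq5.
\]
\end{theorem}

Yang states this as an isomorphism of Hecke modules $V\cong W\otimes\chi^{(r)}$; see also \cite[Thms.~1.1, 1.2]{AAD}. His signs are $-\leg8{s/3}$ in the first case and $-\leg8s,-\leg{12}s$ in the second. They agree with ours because $\leg8\bullet$ and $\leg{12}\bullet$ are even and $\leg83=-1$. In a basis of $V$ with integer coefficients, the operators \eqref{eq:hecke} have rational matrices. We may therefore choose the $h_i$ so that their coefficients are algebraic integers.

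Fix an embedding $\overline\Q\hookrightarrow\overline\Q_\ell$. Let $\overline\Z_\ell$ be the valuation ring of $\overline\Q_\ell$, let $\m$ be its maximal ideal, and let $G_\Q:=\Gal(\overline\Q/\Q)$.

\begin{theorem}[Deligne \cite{Deligne}]\label{thm:deligne}
For each $i$ there is a continuous representation $\rho_i:G_\Q\to\GL_2(\overline\Z_\ell)$ which is unramified at each prime $Q\nmid6\ell$ and satisfies $\tr\rho_i(\Frob_Q)=a_i(Q)$ for these $Q$.
\end{theorem}

Let $\overline\rho_i:G_\Q\to\GL_2(\Fbar)$ be the semisimplification of $\rho_i$ modulo $\m$. Its kernel is open, and its characteristic polynomials are the reductions of those of $\rho_i$.

\begin{definition}[{\cite[\S2]{Dicks}}]\label{def:compatible}
The integers $r$ and $\ell$ are compatible if each of the groups $\overline\rho_1(G_\Q),\dots,\overline\rho_d(G_\Q)$ contains a conjugate of $\SL_2(\F_\ell)$.
\end{definition}

\section{The modular form $f_{r,\ell}$}\label{sec:form}

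The next statement is proved in \cite[Prop.~3.1]{Dicks} by computing a filtration. We instead apply the $\ell$th Hecke operator to $\eta^{\ell-r}$ and divide by $\eta$. The ingredients are classical. Ramanujan \cite{Ram1} used $\eta^4$ and $\eta^6$ for his congruences modulo $5$ and $7$, Newman \cite{Newman} proved Hecke-type identities for even powers of $\eta$, and for $r=1$ a trace from level $\ell$ is used in much the same way by Chua \cite{Chua}.

\begin{proposition}\label{prop:form}
There is a form $f_{r,\ell}\in V$ with integer coefficients such that
\[
f_{r,\ell}\equiv\sum p_r\leg{\ell n+r}{24}q^{\frac n{24}}\pmod\ell.
\]
\end{proposition}

\begin{proof}
Write $\left(\sum a(n)q^{n/24}\right)\big|U_\ell:=\sum a(\ell n)q^{n/24}$, and let $F:=\eta^{\ell-r}=\eta^{2\lambda+2}$. The function $\Psi(z):=F(\ell z)/F(z)^\ell$ is an even power of $\eta(\ell z)/\eta(z)^\ell$. So it transforms on $\Gamma_0(\ell)$ with trivial character and even weight $w:=(\lambda+1)(1-\ell)$. From $F(-1/z)=(-iz)^{\lambda+1}F(z)$ we obtain
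\[
z^{-w}\Psi(-1/z)=\varepsilon\,\ell^{-\lambda-1}\frac{F(z/\ell)}{F(z)^\ell},\qquad\text{where }\varepsilon:=(-1)^{w/2}.
\]
The identity and the matrices $\smat0{-1}1{24j}$ with $0\leq j<\ell$ represent $\Gamma_0(\ell)\backslash\SL_2(\Z)$. We have $F(z+24)=F(z)$ and $\sum_jF\leg{z+24j}\ell=\ell\,F\big|U_\ell$. Summing $\Psi\big|_w\gamma$ over these representatives $\gamma$, we find that
\[
\frac{F(\ell z)+\varepsilon\,\ell^{-\lambda}F\big|U_\ell}{F^\ell}
\]
transforms with weight $w$ on $\SL_2(\Z)$. Multiplying by $\varepsilon\ell^\lambda F^\ell/\eta$ shows that
\[
f_{r,\ell}:=\frac{F\big|U_\ell+\varepsilon\,\ell^{\lambda}F(\ell z)}{\eta}
\]
transforms with weight $\lambda+\frac12$ and multiplier $\nu_\eta^{\ell(\ell-r)-1}=\nu_\eta^{-r\ell}$. The numerator is holomorphic, has integer coefficients, and involves $q^{n/24}$ only for positive even $n$. Hence $f_{r,\ell}$ is a cusp form with integer coefficients.

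Finally, $F\equiv\eta(\ell z)\eta(z)^{-r}\pmod\ell$ gives $F\big|U_\ell\equiv\eta\cdot\left(\eta^{-r}\big|U_\ell\right)\pmod\ell$. Thus $f_{r,\ell}\equiv\eta^{-r}\big|U_\ell\pmod\ell$. This is the stated congruence, since $\eta^{-r}=\sum p_r\leg{n+r}{24}q^{n/24}$.
\end{proof}

\section{Representations with large image}\label{sec:groups}

An \emph{$\ell$-element} of a group is an element whose order is a power of $\ell$. Under a surjection of finite groups every $\ell$-element lifts to an $\ell$-element, namely the $\ell$-part of any preimage.

The $\ell$-elements of $\GL_2(\Fbar)$ are the unipotent matrices. If $u$ is unipotent, then $(u-1)^2=0$, so $u^t=1+t(u-1)$ for $t\in\Z$. For every $x\in\GL_2(\Fbar)$ we therefore have
\begin{equation}\label{eq:affine}
\tr(u^tx)=\tr x+t\,(\tr(ux)-\tr x).
\end{equation}
We use this together with two observations.
\begin{enumerate}[(a)]
\item \emph{If $u\neq1$ is unipotent and $\tr(ux)=\tr x$, then $x$ preserves the line fixed by $u$.} Indeed, in a basis for which $u=\smat1101$, the difference $\tr(ux)-\tr x$ is the lower left entry of $x$.
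\item \emph{If the order of $x\in\SL_2(\Fbar)$ is divisible by $\ell$, then $\tr x=\pm2$.} Otherwise $x$ has distinct eigenvalues, so it is diagonalizable and its order is prime to $\ell$.
\end{enumerate}
In $\SL_2(\F_\ell)$, let
\[
A:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B:=\begin{pmatrix}1&0\\-4&1\end{pmatrix},\qquad\text{so that}\quad AB=\begin{pmatrix}-3&1\\-4&1\end{pmatrix}.
\]
The powers of $A$ and $B$ are all of the elementary matrices, so $A$ and $B$ generate $\SL_2(\F_\ell)$. Their images modulo $\pm1$ do not commute. The image of $AB$ has order $\ell$, because $-AB\neq1$ is unipotent.

The first lemma is a known consequence of Dickson's work \cite{Dickson} (see \cite{Flavell} for a recent treatment of his theorem on two unipotent generators). We prove it directly.

\begin{lemma}\label{lem:simple}
Let $\Gamma\subseteq\SL_2(\Fbar)$ be a finite group which contains $\SL_2(\F_\ell)$ and is generated by unipotent matrices. Then $\Gamma/\{\pm1\}$ is a non-abelian simple group.
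\end{lemma}

\begin{proof}
The quotient is non-abelian since $A,B\in\Gamma$. Let $N$ be a proper normal subgroup of $\Gamma$. Some unipotent $u\in\Gamma$ lies outside $N$; let $L$ be its fixed line. If $x\in N$, then $ux$, $u^2x$ and $u^3x$ have order $\ell$ in $\Gamma/N$, since $\ell\geq5$. By (b), two of these three matrices have the same trace. By \eqref{eq:affine} and (a), it follows that $xL=L$.

Thus $N$ preserves $L$. Being normal, it preserves every line in the $\Gamma$-orbit of $L$. At least one of $A$ and $B$ moves $L$, so this orbit contains at least $\ell$ lines. A matrix which preserves three lines is scalar, and therefore $N\subseteq\{\pm1\}$.
\end{proof}

\begin{proposition}\label{prop:traces}
Let $G$ be a finite group, and let $\pi_1,\dots,\pi_d:G\to\GL_2(\Fbar)$ be representations whose images each contain a conjugate of $\SL_2(\F_\ell)$. Then there are $\ell$-elements $u,v\in G$ such that
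\[
\tr\pi_i(u^tv)=2-4t\qquad\text{for all $i$ and all $t\in\Z$.}
\]
\end{proposition}

\begin{proof}
Conjugate each $\pi_i$ so that its image contains $\SL_2(\F_\ell)$. Since $A$ and $B$ lift to $\ell$-elements, this remains true when we replace $G$ by the subgroup generated by its $\ell$-elements. Lemma~\ref{lem:simple} now applies to $\pi_i(G)$. So if $Z_i:=\pi_i^{-1}(\{\pm1\})$, then $G/Z_i$ is non-abelian and simple. Renumber so that $Z_1,\dots,Z_e$ are the distinct groups among the $Z_i$.

The map $G\to G/Z_1\times\dots\times G/Z_e$ is surjective. This is standard (cf.\ \cite{Hall}), and the proof is as follows. Fix $i\leq e$. Each of the other $Z_j$ maps onto $G/Z_i$, since $Z_i$ and $Z_j$ are distinct maximal normal subgroups. If two normal subgroups map onto $G/Z_i$, then so does their intersection, since it contains their commutator and $G/Z_i$ is perfect. Hence the intersection of the other $Z_j$ maps onto the $i$th factor, and it is trivial in the remaining factors.

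We may therefore choose $\ell$-elements $u,v\in G$ with $\pi_i(u)=\pm A$ and $\pi_i(v)=\pm B$ for all $i\leq e$. For these $i$ we have the following property:
\begin{equation}\label{eq:property}
\text{in $G/Z_i$, the elements $u$ and $v$ do not commute, and $uv$ has order $\ell$.}
\end{equation}
Since \eqref{eq:property} depends only on $Z_i$, it holds for all $i\leq d$.

By \eqref{eq:property} and (b) we have $\tr\pi_i(uv)=\pm2$. If this trace were equal to $2=\tr\pi_i(v)$, then by (a) the unipotent matrices $\pi_i(u)$ and $\pi_i(v)$ would be upper triangular in a common basis. They would then commute, contrary to \eqref{eq:property}. So $\tr\pi_i(uv)=-2$, and the result follows from \eqref{eq:affine}.
\end{proof}

\begin{remark}
In a suitably scaled basis of fixed vectors of $\pi_i(u)$ and $\pi_i(v)$, these matrices are exactly $A$ and $B$. So for each $\gamma\in\SL_2(\F_\ell)$, some word in $u$ and $v$ is sent by every $\pi_i$ to a conjugate of $\gamma$. This recovers \cite[Prop.~3.8]{AAT} and removes the sign ambiguity from \cite[Prop.~3.5]{Dicks2}.
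\end{remark}

\section{The main technical result}\label{sec:technical}

The coordinates of $f_{r,\ell}$ in the basis $h_1,\dots,h_d$ may have denominators, so we must control the eigenvalues $a_i(Q)$ to high $\ell$-adic precision. The device of raising a Galois element to a large power of $\ell$ for this purpose comes from \cite{AAT} and \cite{Dicks}.

\begin{theorem}\label{thm:technical}
Let $r$ and $\ell$ be compatible, let $\alpha\in\Z$, and let $f\in V$ have integer coefficients. Then for all $Q$ in a positive density set of primes we have $Q\equiv1\pmod{24\ell}$ and
\[
f\big|T_{Q^2}\equiv\alpha f\pmod\ell.
\]
\end{theorem}

\begin{proof}
Let $\zeta$ be a primitive $24\ell$th root of unity. Choose a finite Galois extension $K/\Q$ containing $\zeta$ such that every $\overline\rho_i$ factors through $G:=\Gal(K/\Q)$. Take $u,v\in G$ as in Proposition~\ref{prop:traces}, choose $t$ with $2-4t\equiv\alpha\pmod\ell$, and lift $u^tv$ to $\sigma\in G_\Q$. The groups $(\Z/24\ell\Z)^\times$ and $\Fbar^{\,\times}$ have no elements of order $\ell$. Hence $\sigma$ fixes $\zeta$, and every $\overline\rho_i(\sigma)$ has characteristic polynomial $X^2-\alpha X+1$.

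The roots of this polynomial lie in $\F_{\ell^2}^\times$, so they are the reductions of $\xi$ and $\xi^{-1}$ for some $\xi\in\overline\Z_\ell$ with $\xi^{\ell^2-1}=1$. Set $\beta:=\xi+\xi^{-1}$, so that $\beta\equiv\alpha\pmod\m$. The eigenvalues of $\rho_i(\sigma)$ are $\xi x_i$ and $\xi^{-1}y_i$ with $x_i,y_i\in1+\m$. Since $x^{\ell^m}\to1$ for every $x\in1+\m$, we have
\begin{equation}\label{eq:limit}
\tr\rho_i\big(\sigma^{\ell^{2m}}\big)=\xi x_i^{\ell^{2m}}+\xi^{-1}y_i^{\ell^{2m}}\longrightarrow\beta\qquad\text{as }m\to\infty.
\end{equation}

Write $f=\sum b_ih_i$ with $b_i\in\overline\Q$, and define
\[
\Omega:=\left\{\tau\in G_\Q:\ \tau(\zeta)=\zeta\ \text{ and }\ b_i\,(\tr\rho_i(\tau)-\beta)\in\m\ \text{ for all }i\right\}.
\]
This set is open, closed, and stable under conjugation, and it is non-empty by \eqref{eq:limit}. It is therefore the preimage of a non-empty union of conjugacy classes in a finite quotient of $G_\Q$. By the Chebotarev density theorem, the primes $Q\nmid6\ell$ with $\Frob_Q\in\Omega$ have positive density. Each of them satisfies $Q\equiv1\pmod{24\ell}$, so $\chi^{(r)}(Q)=1$. Theorems~\ref{thm:yang} and~\ref{thm:deligne} now give
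\[
f\big|T_{Q^2}-\beta f=\sum_{i=1}^db_i\,(a_i(Q)-\beta)\,h_i\equiv0\pmod\m.
\]
Hence the coefficients of $f\big|T_{Q^2}-\alpha f$ lie in $\m\cap\Z=\ell\Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_{r,\ell}=\sum a(n)q^{n/24}$ be the form of Proposition~\ref{prop:form}, and let $Q$ be one of the primes which Theorem~\ref{thm:technical} provides for $f_{r,\ell}$ and $\alpha$. Suppose that $\leg nQ=1$. Then $Q\nmid n$, so the third term in \eqref{eq:hecke} vanishes. Since $Q\equiv1\pmod{24\ell}$, the second term is congruent to $a(n)$ modulo $\ell$. Therefore
\[
a(Q^2n)+a(n)\equiv\alpha\,a(n)\pmod\ell.
\]
As $a(n)\equiv p_r\leg{\ell n+r}{24}\pmod\ell$ for every $n$, this proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:dicks}.
\end{proof}

\end{document}
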